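\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{X^{\lambda}}
\newcommand{\Xs}{X^{\lambda,*}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\essinf}{ess\,inf}

\title{A short proof of the phase transition in Cox continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
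\keywords{Cox processes, percolation, stabilization, Lipschitz surfaces}

\begin{document}

\begin{abstract}
Hirsch, Jahnel and Cali proved that the Gilbert graph of a Cox point process has a sub-critical phase if the intensity measure is stabilizing, and a super-critical phase if it is also asymptotically essentially connected. We give a short self-contained proof. Both phases come from one union bound over lattice paths, without stochastic domination, contours or an induction over scales. The same bound gives their large-radius and high-density asymptotics for the percolation probability, the former without exponential moments and the latter without finite-range dependence.
\end{abstract}

\maketitle

\section{Introduction}
The first question about a percolation model is whether its critical parameter is positive and finite. For Gilbert graphs on Cox point processes, which are used to model wireless devices placed along random streets, the basic answer is the theorem of Hirsch, Jahnel and Cali~\cite{HJC}. A stabilizing environment admits a sub-critical phase, and one that is also asymptotically essentially connected admits a super-critical phase. Their framework was later extended to interference~\cite{Tob} and to random radii~\cite{JTC}. The Poisson line environment, which does not stabilize, was treated recently in~\cite{HJ}.

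The proof in~\cite{HJC} labels large blocks as good or bad, compares the labels with independent ones through the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS}, and then invokes the phase transition of Bernoulli percolation. There are two standard ways to avoid domination. One can run the Peierls argument directly on the dependent field, as in~\cite{BY,BR}, or one can use a recursion over scales, as in~\cite{Gou,HJ}. In the super-critical phase, both still require the topological fact that a finite cluster is enclosed by a connected contour; see~\cite[Appendix A]{HJ} for a proof of it.

\medskip
The present proof uses none of these tools. We keep essentially the blocks of~\cite{HJC} and study one random variable: the greatest length $N$ of a path from the origin on which at least half of the blocks are bad. A union bound shows that $N$ is finite if bad blocks are rare. This rules out infinite bad paths, which gives the sub-critical phase. It also produces an explicit infinite connected set of good blocks, which gives the super-critical phase. That set is a Lipschitz surface. Its construction is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}; see also~\cite{GH}, and~\cite{GS} for dependent fields. We only need a version rooted at a single site, and we prove it in full.

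The phase transition, Theorems 2.4 and 2.6 of~\cite{HJC}, is the result that we regard as the main theorem of that paper. However, the same variable $N$ also shortens the longest argument there, which concerns the percolation probability at large radius. The original proof combines Steiner's formula, a Peierls estimate for a discretized external boundary, and an adaptation of the large-deviation theory of~\cite{SY}. Here these are replaced by two empty half-balls, the Lipschitz surface and a packing of cubes, and the assumption of exponential moments disappears. In the high-density limit, the assumption of $b$-dependence disappears. We do not treat the coupled limits of~\cite{HJC}.

\section{Model definition and main results}
The setting is that of~\cite{HJC}. We assume $d\ge2$, as is implicit there; the proof for the sub-critical phase also works for $d=1$. Write $Q_n(x)=x+[-n/2,n/2]^d$ and let $B_s(x)$ be the open ball of radius $s$ around $x$. The center is omitted if it is the origin $o$. Volume is denoted by $|\cdot|$, and $\kappa_d=|B_1|$.

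Let $\La$ be a stationary random measure on $\R^d$ with $\E[\La(Q_1)]=1$, and let $\La_A$ be its restriction to $A$. Given $\La$, the \emph{Cox process} $\X$ is a Poisson process with intensity measure $\la\La$. The \emph{Gilbert graph} $g_r(\X)$ joins points of $\X$ at distance less than $r$, and it \emph{percolates} if one of its components is infinite. Since $\X$ is almost surely locally finite, a component is infinite if and only if it is unbounded.

\subsection{Phase transitions}
The critical intensity is
$$\la_c(r)=\inf\{\la:\,\P(g_r(\X)\text{ percolates})>0\}.$$
For a random field $R=\{R_y\}_{y\in\R^d}$ put $R(A)=\sup_{y\in A\cap\Q^d}R_y$. As in the proofs and examples of~\cite{HJC}, the suprema in both of the following definitions run over rational points.

\begin{definition}\label{stabDef}
We call $\La$ \emph{stabilizing} if there is a random field $R$ on the same probability space with the following properties.
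\begin{enumerate}
\item The pair $(\La,R)$ is stationary.
\item $\P(R(Q_n)<n)\to1$ as $n\to\infty$.
\item For every $n\ge1$, every bounded measurable $f\ge0$ and every finite set $\varphi\subset\R^d$ whose points are more than $3n$ apart, the variables
$$f(\La_{Q_n(x)})\,\one\{R(Q_n(x))<n\},\qquad x\in\varphi,$$
are independent.
\end{enumerate}
\end{definition}

\begin{definition}\label{aecDef}
A stabilizing $\La$ is \emph{asymptotically essentially connected} if, for every $n\ge1$, on the event $\{R(Q_{2n})<n/2\}$ the set $\supp(\La_{Q_n})$ is non-empty and lies in one connected component of $\supp(\La_{Q_{2n}})$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.4 and 2.6]{HJC}}]\label{mainThm}
Let $r>0$.
\begin{enumerate}
\item If $\La$ is stabilizing, then $\la_c(r)>0$.
\item If $\La$ is asymptotically essentially connected, then $\la_c(r)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Asymptotic results on the percolation probability}
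The Palm version $\La^*$ of $\La$ is defined by
$$\E[f(\La^*)]=\E\Big[\int_{Q_1}f(\La(\cdot+x))\,\La(\mathrm dx)\Big]$$
for measurable $f\ge0$. By the Mecke equation~\cite[Theorem 4.1]{LP}, the Palm version $\Xs$ of $\X$ consists of the origin together with a Cox process directed by $\la\La^*$. Let $\Cl$ be the component of $o$ in $g_r(\Xs)$. The \emph{percolation probability} is $\theta(\la,r)=\P(\Cl\text{ is infinite})$.

We call $\La$ \emph{$b$-dependent} if its restrictions to any two sets at distance more than $b$ are independent. The next result is~\cite[Theorem 2.7]{HJC}, without the hypothesis that $\La(Q_1)$ has all exponential moments.

\begin{theorem}\label{radThm}
For $\la>0$,
$$\liminf_{r\to\infty}r^{-d}\log(1-\theta(\la,r))\ge\liminf_{r\to\infty}r^{-d}\log\E[e^{-\la\La^*(B_r)}].$$
If $\La$ is $b$-dependent, then $I^*=-\lim_{r\to\infty}r^{-d}\log\E[e^{-\la\La(Q_r)}]$ exists and
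$$\lim_{r\to\infty}r^{-d}\log(1-\theta(\la,r))=-\kappa_dI^*.$$
\end{theorem}

Let $\mathcal R_r$ be the family of compact sets $A\ni o$ whose closed $r/2$-neighborhood is connected, and put $\partial_rA=\{x\notin A:\,\dist(x,A)<r\}$. The last result is~\cite[Theorem 2.8]{HJC}, without the hypothesis of $b$-dependence.

\begin{theorem}\label{denThm}
For $r>0$,
$$\liminf_{\la\to\infty}\la^{-1}\log(1-\theta(\la,r))\ge-\inf_{A\in\mathcal R_r}\essinf\La^*(\partial_rA).$$
If $\essinf\La(Q_\delta)>0$ for all $\delta>0$, then
$$\limsup_{\la\to\infty}\la^{-1}\log(1-\theta(\la,r))\le-\lim_{\e\downarrow0}\inf_{A\in\mathcal R_{r+\e}}\essinf\La^*(\partial_{r-\e}A).$$
\end{theorem}

\subsection{Outline of proofs}
All three theorems rest on one statement about lattices whose sites are labeled \emph{good} or \emph{bad}. Two sites are \emph{adjacent} if their $\ell^\infty$-distance is $1$. A \emph{path of length $k$} is a sequence of $k$ distinct sites in which consecutive sites are adjacent. It is \emph{heavy} if it starts at $o$ and at least half of its sites are bad. With $\sup\emptyset=0$, put
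$$N=\sup\{k\ge1:\,\text{there is a heavy path of length }k\}.$$

\begin{proposition}\label{pathProp}
Consider a random labeling of $\Z^d$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{prodEq}
\P(\text{all sites of }S\text{ are bad})\le q^{\#S}\qquad\text{for all finite }S\subset\Z^d.
\end{equation}
Then $\P(N\ge K)\le(12^d\sqrt q)^K$ for all $K\ge1$.
\item If $N<\infty$, there is a function $F:\Z^{d-1}\to\Z$ such that $F(o)\ge0$, $F\le N$, $|F(u)-F(u')|\le1$ for adjacent $u,u'$, and all sites of
$$\Gamma=\{(u,F(u)):\,u\in\Z^{d-1}\}$$
are good. In particular, $\Gamma$ is an infinite connected set of good sites.
\end{enumerate}
\end{proposition}

For the sub-critical phase, good blocks are empty, and percolation would force $N=\infty$. For the super-critical phase, good blocks are well connected, and an infinite component runs along $\Gamma$. For the two limits, $N$ bounds the size of a finite $\Cl$, since a larger component would meet the infinite one along $\Gamma$.

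Section~\ref{exSec} illustrates the weaker hypotheses. Section~\ref{phaseSec} contains the whole proof of Theorem~\ref{mainThm}, including Proposition~\ref{pathProp}. Section~\ref{limitSec} treats the two limits.

\section{Examples}\label{exSec}
\begin{example}[Heavy-tailed shot noise]
Let $\La(\mathrm dx)=\sum_iW_i\,k(x-Y_i)\,\mathrm dx$, where $\{Y_i\}$ is a unit-intensity Poisson process, the $W_i\ge0$ are i.i.d.\ marks with mean $1$, and $k$ is a probability density with compact support. This measure is $b$-dependent for some $b$. Theorem~\ref{radThm} therefore applies however heavy the tail of $W_1$ is.
\end{example}

\begin{example}[Lines with a background density]
Let $d=2$ and let $\La$ be the average of Lebesgue measure and the normalized length measure of a Poisson line process. The lines create dependence at all distances. Still, $\La(Q_\delta)\ge\delta^2/2$, so both bounds of Theorem~\ref{denThm} apply.
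\end{example}

\section{Proof of phase transitions}\label{phaseSec}
\begin{proof}[Proof of Proposition~\ref{pathProp}]
(1) We may assume that $a=12^d\sqrt q<1$. At most $3^{dk}$ paths of length $k$ start at $o$, and each has at most $2^k$ subsets of size at least $k/2$. Hence,
$$\P(N\ge K)\le\sum_{k\ge K}3^{dk}2^kq^{k/2}\le\sum_{k\ge K}(a/2)^k\le a^K.$$

(2) Write sites as $(u,h)\in\Z^{d-1}\times\Z$ and call $h$ the height. A walker starts at $o$. From $(u,h)$ it may always move down to $(u',h-1)$, for any $u'$ adjacent to $u$. If $(u,h)$ is bad, it may also move up to $(u,h+1)$.

Suppose that the walker can reach a site of height $h\ge1$. A shortest route to it, say with $k$ moves, visits no site twice. At least half of its moves go up, and these start at bad sites. So its first $k$ sites form a heavy path, and $h\le k\le N$.

Since downward moves lead to every column, we can define $F(u)\le N$ as the largest $h$ for which $(u,h)$ is reachable. Clearly $F(o)\ge0$. The site $(u,F(u))$ is good, as otherwise the walker could move up from it. Moving down from it shows that $F(u')\ge F(u)-1$ for adjacent $u,u'$, and the roles of $u$ and $u'$ can be exchanged.
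\end{proof}

The independence in Definition~\ref{stabDef} is used only in the next lemma. Put $p_d=12^{-2d\cdot19^d}$.

\begin{lemma}\label{stabLem}
Let $\La$ be stabilizing, $n\ge1$ an integer and $\mathcal E$ a measurable set of point configurations. Call $z\in\Z^d$ good if $(\X-nz)\cap Q_{6n}\in\mathcal E$. If
$$p:=\P(o\text{ is bad})+\P(R(Q_{6n})\ge6n)<p_d,$$
then $N<\infty$ almost surely.
\end{lemma}
\begin{proof}
A finite $S\subset\Z^d$ has a subset $S'$ of size at least $19^{-d}\#S$ inside one coset of $19\Z^d$. The cubes $D_z=Q_{6n}(nz)$, $z\in S'$, are disjoint, and their centers are more than $18n$ apart. Given $\La$, the sites $z\in S'$ are good independently, with probabilities of the form $f(\La_{D_z})$. A single function $f$ serves for all $z\in S'$, because only the zero measure is carried by two of the cubes, and for it the probability does not depend on $z$. By Definition~\ref{stabDef},
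$$\P(\text{all sites of }S\text{ are bad})\le\E\Big[\prod_{z\in S'}\big(1-f(\La_{D_z})\one\{R(D_z)<6n\}\big)\Big]\le p^{\#S'},$$
since the factors are independent and each has mean at most $p$. Thus~\eqref{prodEq} holds with $q=p^{19^{-d}}<12^{-2d}$, and Proposition~\ref{pathProp}(1) applies.
\end{proof}

\subsection{Existence of sub-critical phase}
\begin{proof}[Proof of Theorem~\ref{mainThm}(1)]
Call $z$ good if $\X\cap Q_{6n}(nz)=\emptyset$. Then $\P(o\text{ is bad})\le\la(6n)^d$. Taking first $n\ge r$ large and then $\la$ small, Lemma~\ref{stabLem} gives $N<\infty$ almost surely.

Suppose that an infinite component meets $Q_n$. Its edges are shorter than $n$, so the sites $z$ for which it meets $Q_n(nz)$ form an infinite connected set. These sites are bad and include $o$, whence $N=\infty$. So, almost surely, no infinite component meets $Q_n$. By stationarity, the same holds for every $Q_n(nz)$.
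\end{proof}

\subsection{Existence of super-critical phase}
\begin{proof}[Proof of Theorem~\ref{mainThm}(2)]
Call $z$ good if $\X\cap Q_n(nz)\ne\emptyset$ and $\X\cap Q_{3n}(nz)$ lies in one component of $g_r(\X\cap Q_{6n}(nz))$. If $z,z'$ are adjacent and good, then $Q_n(nz)$ and $Q_n(nz')$ both contain Cox points. All of these points are connected, since both cubes lie in $Q_{3n}(nz)$. By Proposition~\ref{pathProp}(2), the graph therefore percolates whenever $N<\infty$. It remains to check the hypothesis of Lemma~\ref{stabLem}.

Fix an environment with $R(Q_{6n})<n/2$. Definition~\ref{aecDef}, at scales $n$ and $3n$, gives $\La(Q_n)>0$ and a connected set $\Delta$ with
$$\supp(\La_{Q_{3n}})\subset\Delta\subset\supp(\La_{Q_{6n}}).$$
Cover $\Delta$ by finitely many balls of radius $r/4$ with centers in $\Delta$. These balls and $Q_n$ have positive $\La_{Q_{6n}}$-mass. So, with conditional probability tending to $1$ as $\la\to\infty$, each of them contains a point of $\X\cap Q_{6n}$. In that case the open balls $B_{r/2}(x)$, $x\in\X\cap Q_{6n}$, cover $\Delta$. Balls from different components of $g_r(\X\cap Q_{6n})$ are disjoint, so only one component has balls that meet the connected set $\Delta$. As $\X\cap Q_{3n}\subset\Delta$ almost surely, the site $o$ is then good.

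By bounded convergence, the number $p$ of Lemma~\ref{stabLem} satisfies
$$\limsup_{\la\to\infty}p\le2\,\P(R(Q_{6n})\ge n/2)\le2\cdot12^d\,\P(R(Q_{n/2})\ge n/2).$$
For large even $n$ the right-hand side is less than $p_d$.
\end{proof}

\section{Proofs of Theorems~\ref{radThm} and~\ref{denThm}}\label{limitSec}
The general lower bounds are obtained as in~\cite{HJC}. If $A\in\mathcal R_r$ and $\Xs\cap\partial_rA=\emptyset$, then $\Cl\subset A$ is finite. Hence,
\begin{equation}\label{isoEq}
1-\theta(\la,r)\ge\P(\Xs\cap\partial_rA=\emptyset)=\E[e^{-\la\La^*(\partial_rA)}].
\end{equation}
The choice $A=\{o\}$ gives the first claim of Theorem~\ref{radThm}. The first claim of Theorem~\ref{denThm} follows because $\la^{-1}\log\E[e^{-\la Y}]\to-\essinf Y$ for every random variable $Y\ge0$.

For the upper bounds we use the following labeling throughout this section. Put $s=r/(4d)$ and call $z$ good if $Q_s(sz)$ contains a point of $\Xs$.

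\begin{lemma}\label{confLem}
If $\Cl$ is finite and $N<\infty$, then $\Cl\subset Q_{Nr}$.
\end{lemma}
\begin{proof}
Points in the cubes of equal or adjacent sites are at distance at most $2\sqrt d\,s<r/2$. So the points of $\Xs$ in the cubes of $\Gamma$ belong to one infinite component.

Draw the edges of $\Cl$ as segments, and let $Z$ be the set of sites whose cubes meet $\Cl$ or one of these segments. Then $Z$ is connected and contains $o$. Suppose that it contains a site of height at least $N$. Along a path in $Z$ from $o$ to that site, the integer $h-F(u)$ starts non-positive, ends non-negative and changes by at most $2$ per step. It therefore equals $0$ or $1$ at some $(u,h)\in Z$. The cube of this site contains a point within distance $r/2$ of $\Cl$. That point is at distance less than $r/2$ from a point of $\Xs$ in the cube of $(u,F(u))$. So $\Cl$ is infinite, a contradiction.

Hence all heights in $Z$ are less than $N$. Permuting or reflecting the coordinates does not change $N$, so $|z|_\infty<N$ for all $z\in Z$. Thus $\Cl\subset Q_{2Ns}\subset Q_{Nr}$.
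\end{proof}

\subsection{Proof of Theorem~\ref{radThm}}
Let $\La$ be $b$-dependent, and put $c=b+1$ and $L=b+d$. The void probability $v(A)=\E[e^{-\la\La(A)}]$ is translation invariant, decreasing in $A$, and multiplicative over sets at distance more than $b$. Away from the origin, it is also the void probability of $\Xs$. Indeed, if $A\cap B_L=\emptyset$, then all sets $A+x$ with $x\in Q_1$ are at distance at least $L-\sqrt d>b$ from $Q_1$. Conditioning on $\La_{Q_1}$ gives
\begin{equation}\label{palmEq}
\P(\Xs\cap A=\emptyset)=\E\Big[\int_{Q_1}e^{-\la\La(A+x)}\La(\mathrm dx)\Big]=\E[\La(Q_1)]\,v(A)=v(A).
\end{equation}

As in the classical treatment of thermodynamic limits~\cite{Rue}, we define the rate as a supremum and pack sets, or their complements, with cubes. Put
$$I=\sup_{m\ge1}\frac{-\log v(Q_m)}{(m+c)^d}.$$
Then $0<I\le\la$, by $v(Q_1)<1$ and Jensen's inequality. Write $A^{\ominus t}=\{x:\,B_t(x)\subset A\}$.

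\begin{lemma}\label{voidLem}
For every $J\in(0,I)$ there are $t,M\ge1$ such that, for all bounded Borel sets $A$,
$$v(A)\le e^{-J|A^{\ominus t}|}\qquad\text{and}\qquad\P(\Xs\cap A=\emptyset)\le Me^{-J|A^{\ominus t}|}.$$
\end{lemma}
\begin{proof}
Choose $m$ with $v(Q_m)\le e^{-J(m+c)^d}$, put $t=d(m+c)$, and tile $\R^d$ by cubes of side $m+c$. At least $|A^{\ominus t}|/(m+c)^d$ tiles meet $A^{\ominus t}$, and they lie in $A$. Their concentric cubes of side $m$ are at mutual distance at least $c>b$, which proves the first bound. Applying it to $A\setminus B_L$ and using~\eqref{palmEq} gives the second, with $M=e^{J|B_{L+t}|}$.
\end{proof}

Fix $J\in(0,I)$ and the corresponding $t$ and $M$. The constants in the $O$-terms below depend only on $d$, $b$ and $t$.

\begin{proof}[Proof of Theorem~\ref{radThm}, existence of $I^*$ and lower bound]
For $r>2t$, the definition of $I$ and Lemma~\ref{voidLem} give
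$$e^{-I(r+c)^d}\le v(Q_r)\le e^{-J(r-2t)^d}.$$
Since $J<I$ is arbitrary, $I^*$ exists and equals $I$. In the same way,
$$e^{-I(3r+c)^d}\le v(Q_{3r})\le v(B_r)\,v(Q_{3r}\setminus B_{r+c})\le v(B_r)\,e^{-J(3^d-\kappa_d)r^d+O(r^{d-1})}.$$
Letting $r\to\infty$ and then $J\uparrow I$ shows that $\liminf_{r\to\infty}r^{-d}\log v(B_r)\ge-\kappa_dI$. Finally, take for $A$ in~\eqref{isoEq} the closure of $B_L$. By~\eqref{palmEq},
$$1-\theta(\la,r)\ge v(\partial_rA)\ge v(B_{L+r}),$$
and the lower bound follows.
\end{proof}

For the upper bound we use the empty half-balls at two extreme points of a component, a device familiar from the Poisson case~\cite{Pen}.

\begin{proof}[Proof of Theorem~\ref{radThm}, upper bound]
Let $r$ be so large that $s>2t$. Lemma~\ref{voidLem}, applied to $\bigcup_{z\in S}Q_s(sz)$, gives~\eqref{prodEq} with $q=Me^{-J(s-2t)^d}$. Hence, by Proposition~\ref{pathProp}(1),
\begin{equation}\label{tailEq}
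\lim_{r\to\infty}r^{-d}\log\P(N\ge r)=-\infty.
\end{equation}

Now suppose that $\Cl$ is finite and $N<r$, so that $\Cl\subset Q_{r^2}$ by Lemma~\ref{confLem}. Let $x^+$ be a highest and $x^-$ a lowest point of $\Cl$. The open upper half of $B_r(x^+)$ and the open lower half of $B_r(x^-)$ are disjoint and contain no point of $\Xs$. If $w^\pm\in\Z^d$ is a site nearest to $x^\pm$, these half-balls contain the sets $w^\pm+H^\pm$, where
$$H^\pm=\{y\in B_{r-d}:\,\pm y_d>d\}.$$
There are at most $(r^2+2)^{2d}$ possible pairs $(w^+,w^-)$. For each of them, the disjoint union $A$ of $w^++H^+$ and $w^-+H^-$ satisfies
$$|A^{\ominus t}|\ge2|(H^+)^{\ominus t}|=\kappa_dr^d-O(r^{d-1}).$$
By Lemma~\ref{voidLem},
$$1-\theta(\la,r)\le\P(N\ge r)+(r^2+2)^{2d}Me^{-J\kappa_dr^d+O(r^{d-1})}.$$
In view of~\eqref{tailEq}, it remains to let $r\to\infty$ and then $J\uparrow I$.
\end{proof}

\subsection{Proof of Theorem~\ref{denThm}}
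Only the upper bound is left. Put $\gamma=\essinf\La(Q_{s/2})>0$. Almost surely, $\La(Q_{s/2}(y))\ge\gamma$ for all $y\in\Q^d$, so every translate of the interior of $Q_s$ has mass at least $\gamma$. This property is translation invariant and therefore passes to $\La^*$. Thus~\eqref{prodEq} holds with $q=e^{-\la\gamma}$.

Fix $K\ge1$ and $\e\in(0,r)$, and put
$$\beta(\e)=\inf_{A\in\mathcal R_{r+\e}}\essinf\La^*(\partial_{r-\e}A),$$
which is non-increasing in $\e$. Suppose that $\Cl$ is finite and $N<K$. With $\eta=\e/d$, let $A$ be the union of the cubes $Q_\eta(\eta z)$, $z\in\Z^d$, that meet $\Cl$. Then $A\in\mathcal R_{r+\e}$, because $\Cl\in\mathcal R_{r+\e}$ and each cube is convex and meets $\Cl$. A point of $\Xs$ at distance less than $r-\e$ from $A$ is at distance less than $r$ from $\Cl$, so it lies in $\Cl\subset A$. Hence $\Xs\cap\partial_{r-\e}A=\emptyset$.

By Lemma~\ref{confLem}, $A$ belongs to a finite family $\mathcal A\subset\mathcal R_{r+\e}$ that does not depend on $\la$. Proposition~\ref{pathProp}(1) and a union bound give
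$$1-\theta(\la,r)\le12^{dK}e^{-\la\gamma K/2}+\#\mathcal A\;e^{-\la\beta(\e)}.$$
Therefore $\limsup_{\la\to\infty}\la^{-1}\log(1-\theta(\la,r))\le-\min\{\gamma K/2,\beta(\e)\}$. Letting $K\to\infty$ and then $\e\downarrow0$ completes the proof. \qed

\end{document}
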